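\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\dv}{div}
\newcommand{\done}{\hfill$\bullet$\par\medskip}

\title{A short proof of the weighted enstrophy bounds for thermal fluid equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tarfulea proved large-data bounds on the temperature-weighted enstrophy for two fluid models on the three-dimensional torus, in which the viscosity and conductivity grow like the square root of the temperature. We give a short proof that covers both models with one calculation. The advection of the velocity is treated as a force of size $|u||\nabla u|$ and is never differentiated. This leaves a single error term, which one interpolation inequality absorbs. No bound on the total heat is needed. As a consequence, the constants no longer depend on the size of the initial temperature, and the result for the compressible model extends to every value $\gamma\ge 2$ of its parameter.
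\end{abstract}

\maketitle

\section{Introduction and Main Results}

\noindent Much of the theory of heat-conducting fluids with temperature-dependent coefficients concerns weak solutions \cite{Feireisl,BFM} or the positivity of the temperature \cite{MV,BV,LLT}. A result of a different kind is due to Tarfulea \cite{T}. He showed that if the viscosity grows with the temperature, then frictional heating can control the enstrophy of large three-dimensional flows. As far as we know, the proofs in \cite{T} are the only ones available. In this article we give a simpler proof of both main theorems of that paper.

\medskip\noindent
We work on $\TT^3=\RR^3/\ZZ^3$; a different period only changes the absolute constants. The first model is the thermal Navier-Stokes system
\begin{align}
&\partial_t u+u\cdot\nabla u+\nabla p=\nu\dv(\theta\nabla u)\ ,\qquad \dv u=0\ ,\label{NSE}\\
&\partial_t(\theta^2)+\dv(\theta^2u)=\kappa\dv\big(\theta\nabla(\theta^2)\big)+\nu\theta|\nabla u|^2\ ,\label{heat}
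\end{align}
where $\theta^2$ is the temperature and $\nu,\kappa>0$ are constants. As in \cite{T}, the initial velocity for this model has mean zero. A solution is called classical on $\TT^3\times[0,T]$ if $u$ and $\theta$ have one continuous derivative in $t$ and two in $x$ there, and $\nabla p$ is continuous.

\medskip\noindent
Set $K=1+\kappa/\nu$. The weighted enstrophy and its dissipation are
\begin{align*}
E(t)&=\int_{\TT^3}\theta^{-1/K}|\nabla u|^2\,dx\ ,\\
D(t)&=\int_{\TT^3}\theta^{-(K+1)/K}\Big(\theta^2|\nabla^2u|^2+|\nabla\theta|^2|\nabla u|^2+\frac1K|\nabla u|^4\Big)\,dx\ .
\end{align*}
The Muckenhoupt $A_2$ characteristic of a positive function $\omega$ is
$$Q_2(\omega)=\sup_Q\Big(\frac1{|Q|}\int_Q\omega\,dx\Big)\Big(\frac1{|Q|}\int_Q\omega^{-1}dx\Big)\ ,$$
where $Q$ ranges over the cubes of $\TT^3$. The letter $C$ always denotes an absolute constant. The first theorem is proved in Section 2.

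\begin{theorem}[Bound for the thermal Navier-Stokes system]\label{thm-NSE}
For every $M>0$ there is a constant $L=L(M)$ with the following property. Let $(u,\theta)$ be a classical solution of \eqref{NSE} and \eqref{heat} on $\TT^3\times[0,T]$, with $u_0$ of mean zero and $\theta_0\ge1$. Suppose that $K\ge\max(L,2)$ and that
\begin{equation}\label{muck}
Q_2\big(\theta(\cdot,t)^{3/2}\big)<M\qquad\text{for all }t\in[0,T]\ .
\end{equation}
Then, for all $t\in[0,T]$,
\begin{equation}\label{main-NSE}
E(t)+\frac\nu{16}\int_0^tD(s)\,ds\le E(0)+Ct\,\frac{K^4}{\nu^{15}}\,\|u_0\|_{L^2}^{10}\ .
\end{equation}
In particular, each of the three integrals that make up $D$ is integrable in time on $[0,T]$.
\end{theorem}

\noindent\textbf{Remark 1:} In Theorem 1.1 of \cite{T}, the last term of \eqref{main-NSE} is replaced by
$$Ct\,\frac{K^8}{\nu^{15}}\Big(\frac12\|u_0\|_{L^2}^2+\|\theta_0\|_{L^2}^2\Big)^7\ ,$$
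with a constant that may depend on $L$. The quantity in parentheses is at least $1$, because $\theta_0\ge1$. Hence \eqref{main-NSE} implies that theorem for every $\nu>0$.

\medskip\noindent
The second model is compressible and has no pressure. It couples \eqref{heat} to the reduced Burgers equation
\begin{equation}\label{Burgers}
\partial_tu+u\cdot\nabla u+\frac1\gamma(\dv u)\,u=\nu\dv(\theta\nabla u)\ ,\qquad 2\le\gamma<\infty\ .
\end{equation}
Neither \eqref{muck} nor a condition on the mean of $u_0$ is imposed. The second theorem is proved in Section 3.

\begin{theorem}[Bound for the thermal reduced Burgers system]\label{thm-Burgers}
Let $\gamma\ge2$ and $\kappa\ge\nu$. Let $(u,\theta)$ be a classical solution of \eqref{Burgers} and \eqref{heat} on $\TT^3\times[0,T]$ with $\theta_0\ge1$. Then there is a constant $C_1=C_1(\nu,K,\|u_0\|_{L^\gamma})$ such that, for all $t\in[0,T]$,
\begin{equation}\label{main-Burgers}
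E(t)+\frac\nu{16}\int_0^tD(s)\,ds\le E(0)+C_1(t^9+1)\ .
\end{equation}
In particular, each of the three integrals that make up $D$ is integrable in time on $[0,T]$.
\end{theorem}

\noindent This contains Theorem 1.2 of \cite{T}. There the range $2<\gamma<9/4$ is excluded, the constant also depends on $\|\theta_0\|_{L^2}$, and the power of $t$ depends on $K$ and $\gamma$.

\medskip\noindent
We now compare the two proofs. In \cite{T}, a derivative is moved onto the advection term, as in the usual enstrophy estimate. This produces the cubic term $\int\theta^{-1/K}|\nabla u|^3dx$, which is estimated by a four-factor H\"older inequality involving the total heat $\|\theta\|_{L^2}^2$. The total heat must then be bounded. For \eqref{Burgers} this takes four cases in $\gamma$, and it is the reason for the excluded range. Each model also has a second error term, containing $u$ itself, which is handled with Agmon's inequality. The calculation is carried out separately for the two models.

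\medskip\noindent
Our observation is that the cubic term need never appear. We leave the advection of $u$ undifferentiated, and we keep \eqref{heat} in conservation form. Every transport term, in either equation and either model, is then at most $CR\sqrt D$, where
$$R^2=\int_{\TT^3}\theta^{-(K+1)/K}|u|^2|\nabla u|^2\,dx\ .$$
For the Navier-Stokes model the whole proof reduces to the two inequalities
$$E'+\frac\nu8D\le13R\sqrt D\qquad\text{and}\qquad R\le CK^{1/4}\|u\|_{L^2}^{5/8}D^{7/16}\ ,$$
and it closes because $\frac12+\frac7{16}<1$. The estimate of the cubic term, the bound on the total heat and the cases in $\gamma$ all disappear, and the Burgers model needs no second calculation.

\medskip\noindent
The underlying mechanism is Tarfulea's. The weight $\theta^{-1/K}$, the cancellation that selects its exponent, the quartic dissipation and the use of \eqref{muck} to estimate the pressure all come from \cite{T}. So does the idea of playing $R$ against the quartic dissipation, which is used there for part of the pressure. Differentiating $E$ directly, as we do, is mentioned in Remark 2 of that paper. We assume none of the results of \cite{T}, and we reprove the elementary bounds that we share with it.

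\medskip\noindent
Two standard facts are quoted. The first is the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|u\|_{L^4}\le C\|u\|_{L^2}^{5/8}\|\nabla^2u\|_{L^2}^{3/8}+|\bar u|\ ,\qquad\bar u=\int_{\TT^3}u\,dx\ ,
\end{equation}
which follows from the embedding $H^{3/4}(\TT^3)\subset L^4(\TT^3)$ applied to $u-\bar u$. The second is needed only for Theorem \ref{thm-NSE}. There is an absolute constant $c_0$ such that
\begin{equation}\label{CZ}
\|\nabla\Delta^{-1}\dv F\|_{L^2(\omega)}\le c_0\,Q_2(\omega)\,\|F\|_{L^2(\omega)}
\end{equation}
for all weights $\omega$ with $Q_2(\omega)<\infty$ and all vector fields $F\in L^2(\omega)=L^2(\TT^3,\omega\,dx)$. This is the weighted bound for Calder\'on-Zygmund operators, applied to $\partial_j\partial_k\Delta^{-1}$. It goes back to \cite{CF}, and Theorem 1.1 of \cite{AV} gives it on spaces of homogeneous type, which include $\TT^3$. It plays the role that Petermichl's theorem \cite{Pet} plays in \cite{T}. The linear dependence on $Q_2(\omega)$ is not important here.

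\section{Thermal NSE}

\noindent We start with the only two bounds on the solution that the main estimate uses.

\begin{proposition}[Kinetic energy and minimal temperature]\label{prop-NSE}
Let $(u,\theta)$ be a classical solution of \eqref{NSE} and \eqref{heat} with $\bar u_0=0$ and $\theta_0\ge1$. Then $\theta\ge1$, $\|u\|_{L^2}\le\|u_0\|_{L^2}$ and $\bar u=0$ on $[0,T]$.
\end{proposition}

\noindent{\sc Proof.} As long as $\theta>0$, dividing \eqref{heat} by $2\theta$ gives
$$\partial_t\theta+u\cdot\nabla\theta-\kappa\theta\Delta\theta-2\kappa|\nabla\theta|^2=\frac\nu2|\nabla u|^2-\frac12\theta\dv u\ .$$
The function $m(t)=\min_x\theta(x,t)$ is Lipschitz. Suppose it is differentiable at $t\in(0,T)$, and let $x$ be a minimum point of $\theta(\cdot,t)$. The nonnegative function $\theta(x,\cdot)-m$ vanishes at $t$, so $m'(t)=\partial_t\theta(x,t)$. Since $\nabla\theta=0$ and $\Delta\theta\ge0$ at $(x,t)$, we obtain
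\begin{equation}\label{min}
m'\ge\frac\nu2|\nabla u|^2-\frac m2\dv u\qquad\text{at }(x,t)\ .
\end{equation}
Here $\dv u=0$, so $m$ is nondecreasing while it is positive. Hence $m\ge1$ on $[0,T]$. Integrating \eqref{NSE} against $u$ gives $\frac d{dt}\|u\|_{L^2}^2=-2\nu\int\theta|\nabla u|^2dx\le0$, and integrating it against constants shows that $\bar u$ is conserved.\done

\noindent The main estimate is stated so that it also applies in Section 3. Both \eqref{NSE} and \eqref{Burgers} have the form
\begin{equation}\label{general}
\partial_tu+N+\nabla p=\nu\dv(\theta\nabla u)\ ,\qquad|N|\le2|u||\nabla u|\ ,\qquad\text{with }\dv u=0\text{ or }p=0\ .
\end{equation}
For \eqref{Burgers} this follows from $|\dv u|\le\sqrt3\,|\nabla u|$ and $\gamma\ge2$. We sum over repeated indices and write
$$a=1/K\ ,\qquad w=\theta^{-1-a}\ ,\qquad G=|\nabla u|^2\ .$$
With $\|\cdot\|_w$ the norm of $L^2(w)$, set
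$$X=\|\theta\nabla^2u\|_w\ ,\qquad Y=\big\||\nabla\theta||\nabla u|\big\|_w\ ,\qquad Z=\|G\|_w\ ,\qquad R=\big\||u||\nabla u|\big\|_w\ .$$
Thus $D=X^2+Y^2+aZ^2$.

\begin{proposition}[Weighted enstrophy inequality]\label{prop-main}
Let $K\ge2$, and let $(u,\theta)$ be a classical solution of \eqref{general} and \eqref{heat} with $\theta>0$. Suppose that, at a given time, $\theta\ge1/\tau$ for some $\tau\ge1$, and
\begin{equation}\label{pressure}
\|\nabla p\|_w\le\frac K{16}(\nu Y+R)\ .
\end{equation}
Then, at that time,
\begin{equation}\label{ODE}
E'+\frac\nu{16}D\le C\,\frac{K^4\tau^8}{\nu^{15}}\,\|u\|_{L^2}^{10}+C\,\frac{K\tau^2}{\nu^3}\,|\bar u|^4\ .
\end{equation}
\end{proposition}

\noindent{\sc Proof.} Note that $a\le1/2$. Differentiating $E$ and integrating by parts once gives
$$E'=\underbrace{-\frac a2\int\theta^{-2-a}G\,\partial_t(\theta^2)\,dx}_{I_H}\ -\ 2\int\partial_tu_j\,\partial_k(\theta^{-a}\partial_ku_j)\,dx\ .$$
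(This holds for smooth $u$ and $\theta>0$, and hence for ours by approximation.) By \eqref{general}, $E'=I_H+I_D+I_A+I_P$, where the last three terms come from the viscosity, from $N$, and from the pressure. We abbreviate $J=\int\theta^{-a}\nabla\theta\cdot\nabla G\,dx$, and we twice use the identity
\begin{equation}\label{swap}
\int\partial_if\,\partial_kg\,dx=\int\partial_kf\,\partial_ig\,dx\ ,\qquad f,g\in C^1(\TT^3)\ .
\end{equation}

\medskip\noindent
Equation \eqref{heat} reads $\partial_t(\theta^2)=\dv\big(\theta^2(2\kappa\nabla\theta-u)\big)+\nu\theta G$. One integration by parts therefore gives
\begin{align*}
I_H&=\frac a2\int w\,(2\kappa\nabla\theta-u)\cdot\big(\theta\nabla G-(2+a)G\nabla\theta\big)\,dx-\frac{a\nu}2Z^2\\
&\le a\kappa J-a\kappa(2+a)Y^2-\frac{a\nu}2Z^2+R(X+Y)\ .
\end{align*}
For the terms with the factor $u$ we used $|\nabla G|\le2|\nabla u||\nabla^2u|$ and the Cauchy-Schwarz inequality. By \eqref{swap},
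\begin{align*}
I_D&=-2\nu\int\partial_i(\theta\partial_iu_j)\,\partial_k(\theta^{-a}\partial_ku_j)\,dx=-2\nu\int\partial_k(\theta\partial_iu_j)\,\partial_i(\theta^{-a}\partial_ku_j)\,dx\\
&=-2\nu\int w\,(\theta\,\partial_i\partial_ku_j+\partial_k\theta\,\partial_iu_j)(\theta\,\partial_i\partial_ku_j-a\,\partial_i\theta\,\partial_ku_j)\,dx\\
&\le-2\nu X^2-\nu(1-a)J+2a\nu Y^2\ .
\end{align*}
The advection term needs only the Cauchy-Schwarz inequality:
$$I_A=2\int w\,N_j\,(\theta\Delta u_j-a\,\partial_k\theta\,\partial_ku_j)\,dx\le4R(\sqrt3X+aY)\le7R(X+Y)\ .$$
If $p=0$, then $I_P=0$. Otherwise $\dv u=0$, and \eqref{swap} and \eqref{pressure} give
$$I_P=2\int\partial_kp\,\partial_j(\theta^{-a}\partial_ku_j)\,dx=-2a\int w\,\partial_kp\,\partial_j\theta\,\partial_ku_j\,dx\le2a\|\nabla p\|_wY\le\frac\nu8Y^2+\frac18RY\ .$$

\medskip\noindent
We now add the four estimates. The definition of $K$ says that $a\kappa=\nu(1-a)$, so the two multiples of $J$ cancel. The coefficient of $Y^2$ in the bound for $I_H+I_D$ is then $-\nu(2-3a-a^2)$, which is at most $-\nu/4$. Therefore
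\begin{equation}\label{first}
E'+\frac\nu8D\le9R(X+Y)\le13R\sqrt D\ .
\end{equation}

\medskip\noindent
It remains to bound $R$. Since $\theta\ge1/\tau$, we have
$$R^2\le\tau^{(1+a)/2}\|u\|_{L^4}^2Z\qquad\text{and}\qquad\|\nabla^2u\|_{L^2}\le\tau^{(1-a)/2}X\ .$$
Combine these with \eqref{GN}, $X\le\sqrt D$ and $Z\le\sqrt{KD}$. The largest power of $\tau$ in the resulting bound for $R$ is $\frac{1+a}4+\frac{3(1-a)}{16}\le\frac12$, and so
\begin{equation}\label{second}
R\sqrt D\le C\tau^{1/2}K^{1/4}\Big(\|u\|_{L^2}^{5/8}D^{15/16}+|\bar u|\,D^{3/4}\Big)\ .
\end{equation}
For $b\ge0$, Young's inequality gives $bD^{15/16}\le\frac\nu{32}D+C\nu^{-15}b^{16}$ and $bD^{3/4}\le\frac\nu{32}D+C\nu^{-3}b^4$. Thus \eqref{first} and \eqref{second} imply \eqref{ODE}.\done

\noindent{\sc Proof of Theorem \ref{thm-NSE}.} We only have to check \eqref{pressure}. Write $w=(\theta^{3/2})^{-s}$, where $s=2(1+a)/3\le1$. The characteristic $Q_2$ is at least $1$ and is unchanged by taking reciprocals, so Jensen's inequality and \eqref{muck} give
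$$Q_2(w)\le Q_2(\theta^{3/2})^s\le M\ .$$
Taking the divergence of \eqref{NSE} in the sense of distributions, we find
$$\Delta p=\dv(\nu V-u\cdot\nabla u)\ ,\qquad V_k=\partial_j\theta\,\partial_ku_j\ .$$
Hence $\|\nabla p\|_w\le c_0M(\nu Y+R)$ by \eqref{CZ}, and \eqref{pressure} holds as soon as $K\ge L:=16c_0M$. By Proposition \ref{prop-NSE}, we may use \eqref{ODE} with $\tau=1$, $\bar u=0$ and $\|u\|_{L^2}\le\|u_0\|_{L^2}$. Integration in time gives \eqref{main-NSE}.\done

\section{Thermal Reduced Burgers}

\noindent Only Proposition \ref{prop-NSE} has to be replaced. The two bounds below are the elementary part of Proposition 3.1 of \cite{T}.

\begin{proposition}[Velocity and minimal temperature]\label{prop-Burgers}
Let $\gamma\ge2$, and let $(u,\theta)$ be a classical solution of \eqref{Burgers} and \eqref{heat} with $\theta_0\ge1$. Then, on $[0,T]$,
$$\theta\ge\Big(1+\frac{3t}{8\nu}\Big)^{-1}\qquad\text{and}\qquad\|u\|_{L^\gamma}\le\|u_0\|_{L^\gamma}\ .$$
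\end{proposition}

\noindent{\sc Proof.} The derivation of \eqref{min} used only \eqref{heat}. Thus, for almost every $t$ and as long as $m>0$,
$$m'\ge\frac\nu6(\dv u)^2-\frac m2\dv u\ge-\frac3{8\nu}m^2\ .$$
This says that $(1/m)'\le3/(8\nu)$. So $m$ cannot reach zero, and the first bound follows.

\medskip\noindent
For the second, integrate \eqref{Burgers} against $|u|^{\gamma-2}u$. The two advection terms combine into $\gamma^{-1}\dv(|u|^\gamma u)$, whose integral is zero. We are left with
$$\frac1\gamma\frac d{dt}\|u\|_{L^\gamma}^\gamma=-\nu\int\theta\,\partial_ku\cdot\partial_k\big(|u|^{\gamma-2}u\big)\,dx\le0\ ,$$
where the sign holds because $|z|^{\gamma-2}z$ is the gradient of the convex $C^2$ function $|z|^\gamma/\gamma$.\done

\noindent{\sc Proof of Theorem \ref{thm-Burgers}.} The condition $\kappa\ge\nu$ means that $K\ge2$, and \eqref{pressure} is trivial because $p=0$. By Proposition \ref{prop-Burgers}, we may use \eqref{ODE} with $\tau=1+3t/(8\nu)$ and $|\bar u|\le\|u\|_{L^2}\le\|u_0\|_{L^\gamma}$. This gives
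$$E'+\frac\nu{16}D\le C\Big(\frac{K^4}{\nu^{15}}\|u_0\|_{L^\gamma}^{10}+\frac K{\nu^3}\|u_0\|_{L^\gamma}^4\Big)\Big(1+\frac{3t}{8\nu}\Big)^8\ ,$$
and integration in time gives \eqref{main-Burgers}.\done

\end{document}
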